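# A dimension-free sampling condition for reconstructing submanifolds from distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a compact $m$-dimensional submanifold $M$ of Euclidean space can be triangulated, up to ambient isotopy, from the distance matrix of any $n$-point set whose Hausdorff distance to $M$ is at most $10^{-6}$ times the reach. The constant depends neither on $m$ nor on the ambient dimension, and the expected running time is $2^{O(m^2\log m)}n^2$. If the vertices must be sample points, a weighted witness complex triangulates $M$ at density $2^{-O(m\log m)}$ times the reach and can be found in expected time $O(n^2)$. The theorem of Boissonnat, Dyer, Ghosh and Oudot requires $2^{-\Omega(m^3)}$. Finally, the largest constant for which a noise-free sample determines the manifold, in all dimensions, lies between $0.765$ and $1$.

## 1 Introduction

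This paper gives an algorithm that triangulates a submanifold $M\subset\mathbb R^d$ from the distances between the points of a noisy sample. Neither $d$ nor the dimension $m$ of $M$ appears in its sampling condition.

Such conditions are known for the homotopy type. A union of balls recovers it once the sample is within a fixed fraction of the reach $\operatorname{rch}(M)$ [NSW08], and the best fraction for that method is known [ADF+22]. Good constants are also known for restricted Delaunay triangulations of surfaces in $\mathbb R^3$ [She26, Kho26]. For $m\ge3$, however, restricted Delaunay complexes can have the wrong topology for arbitrarily dense samples [Oud08]. Triangulation algorithms in higher dimensions therefore weight or perturb the points [CDR05, BGO09, BG14, AL22], at the price of a density bound that tends to zero with $m$.

Methods that return a smooth manifold also lose with the dimension [CC19, FIKLN20]. The best dependence that we know of is polynomial. From samples with Gaussian noise, Fefferman, Ivanov, Lassas and Narayanan [FILN19] construct a manifold of reach at least $c\operatorname{rch}(M)/m^6$, which is diffeomorphic to $M$ when its Hausdorff error is below that scale.

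Our starting point is the work of Boissonnat, Dyer, Ghosh and Oudot [BDGO17], who showed that the distance matrix suffices for triangulation. Given an $\varepsilon$-sample $W\subset M$ and a $\lambda$-net $L$ of $W$, they compute weights on $L$ for which the witness complex is homeomorphic to $M$. Their sliver threshold satisfies $\Gamma_0\le 2^{-\Omega(m^2)}$, and their theorem needs $\varepsilon\le\lambda<\Gamma_0^{2m+1}\operatorname{rch}(M)$. Hence it needs $\varepsilon\le 2^{-\Omega(m^3)}\operatorname{rch}(M)$.

### Our contributions

Let $W$ be a set of $n$ points with Hausdorff distance $d_H(W,M)\le\delta$. The points need not lie on $M$.

- **An absolute constant suffices** (Theorem 9). If $\delta\le10^{-6}\operatorname{rch}(M)$, we compute a triangulation that is ambient isotopic to $M$ and within $4\delta$ of it. Its vertices are affine combinations of the points of $W$.
- **Vertices in the sample** (Theorem 8). If $\delta\le2^{-Cm\log m}\operatorname{rch}(M)$, a weighted witness complex of $W$ itself is such a triangulation, within $5\delta$ of $M$. We find it in expected time $O(n^2)$, with no factor depending on $m$ or $d$.
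- **Limits** (Theorem 14 and Proposition 15). No algorithm can work with a constant larger than $1$. Noise-free samples determine the isotopy class up to the constant $\sqrt{2-\sqrt2}$, and the homotopy type up to the sharp constant $1$. Witness complexes built on the sample itself cannot achieve any absolute constant.

The main idea is to replace the gluing of local approximations by a convex feasibility problem. The nearest-point projection onto $M$ satisfies a system of convex constraints that can be written down from the data with absolute constants. Any solution of the system contracts normal directions. Solving it repeatedly yields a point set so thin that dimension-dependent tools can then be used at no cost to the sampling condition.

Several ingredients come from elsewhere. The contraction argument is a discrete form of the invariant-cone argument for normally attracting manifolds [HPS77], and we solve the constraints by the relaxation method [Agm54, MS54]. Power protection is from [BDGO17]. Moser–Tardos resampling was applied to witness complexes in [BDG15], where a union bound over simplices in a flat torus gives protection $2^{-O(m^2)}$. We avoid that union bound by using exponential weights, an idea from graph decomposition [MPX13, MPVX15].

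## 2 Definitions and preliminaries

### 2.1 General notations

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $B(x,r)$ for a closed ball. A linear subspace is identified with the orthogonal projection onto it. For subspaces of equal dimension, $\|H-H'\|$ is the sine of the angle between them.

An *$\varepsilon$-sample* of $M$ is a subset of $M$ that comes within $\varepsilon$ of every point of $M$. A *$\lambda$-net* of a finite set is a maximal subset whose pairwise distances are at least $\lambda$.

Constants in $O(\cdot)$ are absolute, and $\log m$ stands for $\max(1,\log m)$. Running times count operations on real numbers, including elementary functions and random draws. A symmetric $k\times k$ matrix is diagonalized in time polynomial in $k$.

### 2.2 Manifolds and reach

Throughout, $M$ is a smooth compact submanifold without boundary, of dimension $m\ge1$. If $d(z,M)<\operatorname{rch}(M)$, then $\pi z$ is the point of $M$ nearest to $z$, $T_z$ is the tangent space at $\pi z$, and $N_z=I-T_z$. The following facts are standard; see [Fed59, NSW08], and [BLW19] for part 2.

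**Lemma 1.** *Let $\operatorname{rch}(M)\ge1$ and $x,y\in M$.*

1. *$|N_x(y-x)|\le|y-x|^2/2$. Equivalently, $d(x+\xi,M)=1$ for every unit normal $\xi$ at $x$.*
2. *$\|T_x-T_y\|\le|x-y|$.*
3. *Geodesics of $M$ have curvature at most $1$ in $\mathbb R^d$. Hence $d(x+v,M)\le|v|^2/2$ for $v\in T_x$.*
4. *If $d(z,M)<1$, then $D\pi(z)=(I-A)^{-1}T_z$, where $A$ is a symmetric operator on $T_z$ with $\|A\|\le d(z,M)$.*

Put $\gamma=10^{-3}$. Suppose that $z,z'$ are within $4\gamma^2$ of $M$ and $|z-z'|\le\gamma$. Integrating part 4 along the segment and using part 2 gives
$$|\pi z-\pi z'-T_z(z-z')|\le2\gamma|z-z'|.\tag{1}$$

Following [AL22], a simplicial complex $K$ is a *faithful reconstruction* of $M$ if it is linearly embedded in $\mathbb R^d$, its underlying space $|K|$ lies at distance less than $\operatorname{rch}(M)$ from $M$, and $\pi:|K|\to M$ is a homeomorphism. Then $|K|$ is a continuous section of the normal disc bundle. Sliding along the normal discs gives an ambient isotopy from $M$ to $|K|$.

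### 2.3 Weighted points and the witness complex

Let $L$ be a finite set of *landmarks*, with squared weights $\omega:L\to[0,\infty)$. Put
$$\operatorname{pow}_p(x)=|x-p|^2-\omega(p),\qquad \operatorname{pow}(x)=\min_{p\in L}\operatorname{pow}_p(x),$$
$$L_t(x)=\{p\in L:\operatorname{pow}_p(x)\le\operatorname{pow}(x)+t\}.$$
A point $y$ *witnesses* $\sigma\subset L$ if $\operatorname{pow}_p(y)\le\operatorname{pow}_q(y)$ for all $p\in\sigma$ and $q\in L\setminus\sigma$. The complex $\operatorname{Wit}_\omega(L,Y)$ consists of the simplices all of whose faces have a witness in $Y$.

**Lemma 2** (de Silva [dS08, Cor. 7.6]). *If $\sigma\in\operatorname{Wit}_\omega(L,Y)$, then $\sigma\subset L_0(x)$ for some $x$ in the convex hull of the witnesses in $Y$ of the faces of $\sigma$.*

We also use the theorem of Moser and Tardos [MT10]. Consider $N$ events determined by independent variables. Suppose that each shares variables with at most $\Delta$ others and has probability at most $1/(e(\Delta+1))$. Then repeatedly resampling the variables of an event that holds leads to an assignment avoiding all the events, after at most $N/\Delta$ resamplings in expectation.

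## 3 Power protection from exponential weights

Fix
$$\kappa=(4000m)^{-(m+1)},\qquad\theta=\kappa^2/1000.$$

**Definition 3** (Flat sets). A finite set $Y$ is *flat at scale $\lambda$* if each $y\in Y$ has an affine $m$-flat $E_y$ such that every point of $Y\cap B(y,50\lambda)$ is within $\theta\lambda$ of $E_y$, and every point of $E_y\cap B(y,50\lambda)$ is within $\theta\lambda$ of $Y$.

**Definition 4** (Protected weights). Let $L$ be a $\lambda$-net of $Y$. An assignment $\omega:L\to[0,\lambda^2/5]$ is *protected* if $\#L_{\kappa\lambda^2}(x)\le m+1$ for every $x$ within $\kappa\lambda$ of $Y$.

Take $\lambda=1$. Let $x,x'$ be within $1/10$ of $Y$, with $|x-x'|\le1/10$, and let $t\le1/2$. For any weights in $[0,1/5]$,
$$L_t(x)\subset B(x,1.4)\qquad\text{and}\qquad L_t(x)\subset L_{t+6|x-x'|}(x').\tag{2}$$
The first inclusion holds because $\operatorname{pow}(x)\le1.21$. For the second, take $p\in L_t(x)$ and $q\in L_0(x')$. Then $|p-q|\le3$, so $\operatorname{pow}_p-\operatorname{pow}_q$ is $6$-Lipschitz.

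**Lemma 5.** *If $Y$ is flat at scale $\lambda$ and $L$ is a $\lambda$-net of $Y$, then protected weights can be computed from the distance matrix of $Y$ in expected time $O((\#Y)^2)$.*

*Proof.* Take $\lambda=1$ and let $Z$ be a $\kappa$-net of $Y$. Call $z\in Z$ *bad* if $\#L_{13\kappa}(z)\ge m+2$. By (2), the weights are protected if no $z$ is bad.

Whether $z$ is bad depends only on the landmarks in $B(z,2)$. Projecting onto $E_z$ and comparing volumes shows that there are at most $9^m$ of them. In the same way, $B(z,4)$ contains at most $\Delta=(17/\kappa)^m$ points of $Z$.

Draw the $\omega(p)$ independently from the exponential law of rate $\beta=15m$, conditioned on $[0,1/5]$. For the landmarks of $B(z,2)$, the conditioning event has probability at least $1-9^me^{-3m}\ge1/2$. So we may drop it at the cost of a factor $2$.

Consider the numbers $\omega(p)-|z-p|^2$ for these landmarks. Condition on which $m+1$ of them are largest and on the values of the others, and let $v$ be the largest of those other values. The top $m+1$ numbers are then independent shifted exponentials conditioned to exceed $v$. By memorylessness, each is at most $v+13\kappa$ with probability at most $13\beta\kappa$. Thus
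$$\Pr[z\text{ is bad}]\le2(195m\kappa)^{m+1}\le\frac1{e(\Delta+1)},$$
by the choice of $\kappa$. The Moser–Tardos algorithm makes at most $\#Z/\Delta$ resamplings in expectation. After each, at most $\Delta+1$ points must be retested, and a test costs $O(\#L)$. ∎

## 4 Flatness, protection, and the witness complex

Our structural result applies to any flat set that lies well over $M$.

**Theorem 6.** *Let $\operatorname{rch}(M)\ge1$. Let $Y$ lie within $3.5\gamma^2$ of $M$ and be flat at a scale $\lambda\le10^{-5}$. Assume:*

- **P1.** *For $y\in Y$, the angle between $E_y$ and $T_y$ has sine at most $1/10$.*
- **P2.** *If $y,y'\in Y$ and $|\pi y-\pi y'|\le\lambda$, then $|y-y'|\le10\lambda$.*
- **P3.** *$\pi(Y)$ meets every component of $M$.*

*Then, for any $\lambda$-net $L$ of $Y$ and any protected weights, $K=\operatorname{Wit}_\omega(L,Y)$ is a faithful reconstruction of $M$. Every point of $|K|$ is within $2\theta\lambda$ of $Y$. Each $m$-simplex makes an angle of at most $\arcsin(1/8)$ with $T_z$ at each of its points $z$.*

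The proof rests on the following local description, which is proved in Appendix A.

**Lemma 7.** *Let $Y$ be flat at scale $\lambda$, let $\omega$ be protected on a $\lambda$-net $L$ of $Y$, and let $K=\operatorname{Wit}_\omega(L,Y)$.*

1. *The simplices of $K$ are exactly the sets $L_{6\theta\lambda^2}(y)$, $y\in Y$.*
2. *$K$ is embedded, its vertex set is $L$, and its simplices have diameter less than $3\lambda$.*
3. *For each $y\in Y$ there is a $\frac1{100}$-Lipschitz map $E_y\cap B(y,16\lambda)\to E_y^\perp$, bounded by $\theta\lambda$, whose graph lies in $|K|$ and contains $|K|\cap B(y,15\lambda)$.*

*Proof of Theorem 6.* By Lemma 7, $|K|$ is a closed $m$-manifold, and each $z\in|K|$ is within $2\theta\lambda$ of some $y\in Y$. By part 3 of that lemma and P1, every chord of $|K|\cap B(y,15\lambda)$ makes an angle of at most $\arcsin(1/8)$ with $T_z$. This proves the angle bound.

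Suppose that $\pi z=\pi z'$ with $z,z'\in|K|$, and choose $y,y'$ as above. By (1), $|\pi y-\pi y'|\le5\theta\lambda$. So P2 gives $z'\in B(y,15\lambda)$. Since $z-z'$ is normal to $M$ at $\pi z$, the bound on chords forces $z=z'$.

Thus $\pi$ is injective on $|K|$. By invariance of domain its image is open and closed in $M$. The image contains $\pi(L)$, which meets every component by P3. So the image is $M$. ∎

Applied to the sample itself, this strengthens the main theorem of [BDGO17].

**Theorem 8.** *Let $W$ be a set of $n$ points with $d_H(W,M)\le\delta$. Let $L$ be a $\lambda$-net of $W$, where*
$$2\delta/\theta\le\lambda\le\theta\operatorname{rch}(M)/3000 .$$
*From $m$, $\lambda$ and the distance matrix, one can compute weights $\omega$ and the complex $\operatorname{Wit}_\omega(L,W)$ in expected time $O(n^2)$, so that this complex is a faithful reconstruction of $M$ within distance $\delta+2\theta\lambda$.*

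The choice $\lambda=2\delta/\theta$ is admissible whenever $\delta\le\theta^2\operatorname{rch}(M)/6000=2^{-O(m\log m)}\operatorname{rch}(M)$.

*Proof.* Scale so that $\operatorname{rch}(M)=1$, and put $E_y=\pi y+T_y$. By parts 1 and 3 of Lemma 1, both distances in Definition 3 are at most $\delta+(51\lambda)^2/2\le\theta\lambda$. So $W$ is flat at scale $\lambda$, and P1–P3 are immediate. Apply Lemma 5 and Theorem 6, and list the simplices using part 1 of Lemma 7. ∎

## 5 Reconstruction algorithm

**Theorem 9** (Main theorem). *Let $W\subset\mathbb R^d$ be a set of $n$ points with*
$$d_H(W,M)\le\delta\le10^{-6}\operatorname{rch}(M).$$
*Given $m$, $\delta$ and the distance matrix of $W$, Algorithm 1 returns a faithful reconstruction $K$ of $M$ in expected time $2^{O(m^2\log m)}n^2$. The vertices are given as affine combinations of $W$. Every $z\in|K|$ satisfies $|z-\pi z|\le4\delta$, and every $m$-simplex containing $z$ makes an angle of at most $\arcsin(1/8)$ with $T_z$.*

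### 5.1 Outline of the algorithm

Scale so that $\delta=\gamma^2$. Then $\operatorname{rch}(M)\ge1$. Let $U=\{z:d(z,M)\le3\delta\}$. A number $r=2^{-\Theta(m\log m)}$ will be fixed in Lemma 13. Put
$$\lambda=r^{3/2},\qquad\zeta=r^2,\qquad\eta=\zeta^2/100,\qquad\ell=\lceil\log_2(1/\zeta)\rceil .$$

Let $P$ be a $3\delta$-net of $W$. Every point of $M$ is within $4\delta$ of $P$. The projections of the points of $P$ onto $M$ are $\delta$-separated. Hence, by Lemma 1 and a volume comparison in a tangent space, a ball of radius $3\gamma$ contains $2^{O(m)}$ points of $P$.

The first step estimates the tangent spaces. The proof is in Appendix B.

**Lemma 10.** *For each $p\in P$, one can compute an $m$-dimensional subspace $J_p$, parallel to $\operatorname{aff}W$, with $\|J_p-T_p\|\le10\gamma$. This takes $2^{O(m^2\log m)}$ vector operations.*

For $s\in U$, let $p$ be a nearest point of $P$, and put $J_s=J_p$ and $a(s)=p+J_p(s-p)$. Given a finite indexed family $S\subset U$, consider the following convex constraints on a map $F:S\to\mathbb R^d$.

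- **C1.** $|F(s)-a(s)|\le1.2\,\delta$ for all $s$.
- **C2.** $|F(s)-F(t)-J_s(s-t)|\le13\gamma|s-t|$ whenever $|s-t|\le\gamma$.

An *$\eta$-solution* satisfies these with $\eta$ added to each right-hand side.

Let $S_0$ consist of the convex combinations of at most $m+1$ points of $P$, with pairwise distances at most $9\delta$, whose coefficients are multiples of $1/\lceil10(m+1)\delta/\eta\rceil$. Every point of a simplex spanned by such points is within $\eta$ of $S_0$. By Lemma 1 it is also within $\delta+(11\delta)^2$ of $M$, so $S_0\subset U$.

> **Algorithm 1.**
> 1. Compute $P$, the subspaces $J_p$, and $S_0$.
> 2. For $k=0,\dots,\ell-1$, find an $\eta$-solution $F$ on $S_k$ and set $S_{k+1}=F(S_k)$.
> 3. Replace the points of $S_\ell$ by local averages (Lemma 13), obtaining a set $Y$.
> 4. Compute a $\lambda$-net $L$ of $Y$ and protected weights $\omega$ (Lemma 5).
> 5. Output $\operatorname{Wit}_\omega(L,Y)$.

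### 5.2 Analysis

#### 5.2.1 Correctness of the algorithm

**Lemma 11** (Feasibility). *For any finite family $S\subset U$, an $\eta$-solution can be found with at most $\#S/\eta^2$ updates, each changing at most two values. Every $\eta$-solution satisfies $|F(s)-\pi s|\le3\delta$, and so maps $S$ into $U$.*

*Proof.* We first check that $F=\pi$ satisfies C1 and C2. Let $p$ be the point of $P$ assigned to $s$. Then $|p-\pi s|\le10\delta$ and $|\pi p-\pi s|\le11\delta$, so
$$\|J_s-T_s\|\le11\gamma.\tag{3}$$
Together with (1), this gives C2. For C1, write $a(s)-\pi s=(I-J_s)(p-\pi s)+J_s(s-\pi s)$. By (3) and Lemma 1, its norm is at most
$$\delta+(11\delta)^2/2+11\gamma\cdot10\delta+11\gamma\cdot3\delta\le1.2\,\delta.$$
It also follows that every $\eta$-solution has $|F(s)-\pi s|\le2.4\,\delta+\eta\le3\delta$.

To find one, start from $F(s)=s$. Suppose that some constraint is violated by more than $\eta$, and let $u$ be the unit vector in the direction of the expression inside its norm. Subtract $\eta u/2$ from $F(s)$. For C2, also add $\eta u/2$ to $F(t)$.

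Put $G=F-\pi$. Since $\pi$ satisfies the constraint, before the update we have $\langle G(s),u\rangle>\eta$ in case C1, and $\langle G(s)-G(t),u\rangle>\eta$ in case C2. The update therefore decreases $\sum_s|G(s)|^2$ by at least $\eta^2/2$. This sum is initially at most $9\delta^2\#S$. ∎

The next lemma is the core of the proof.

**Lemma 12** (Contraction). *The family $S=S_\ell$ lies in $U$ and has the following properties.*

- **T1.** *$|N_s(s-t)|\le|s-t|/30+\zeta$ for all $s,t\in S$ with $|s-t|\le\gamma$.*
- **T2.** *Every point of $M$ is within $\zeta$ of $\pi(S)$.*

*Proof.* Consider one round, and let $s,t\in S_k$. Put $s'=F(s)$, $w=s-t$ and $w'=F(s)-F(t)$. By Lemma 11, each point moves by at most $6\delta$, and $\|T_{s'}-T_s\|\le6\delta$. If $|w|\le\gamma$, then C2 and (3) give
$$|w'-T_sw|\le24\gamma|w|+\eta.\tag{4}$$

*Step 1: proof of T1.* We show that T1 holds for $S_k$ with $e_k$ in place of $\zeta$, where $e_0=\gamma$ and $e_{k+1}=e_k/2+2\eta$. This suffices, since $e_\ell\le2^{-\ell}\gamma+4\eta\le\zeta$. The case $k=0$ is trivial.

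If $\gamma/2\le|w'|\le\gamma$, Lemma 1 gives directly
$$|N_{s'}w'|\le6\delta+(\gamma+6\delta)^2/2\le7\delta\le|w'|/30 .$$
If $|w'|<\gamma/2$, then $|w|\le\gamma$. By (4) and the induction hypothesis,
$$|N_{s'}w'|\le|w|/40+\eta,\qquad |w'|\ge|w|-|N_sw|-24\gamma|w|-\eta\ge0.94|w|-e_k-\eta.$$
Eliminating $|w|$ gives $|N_{s'}w'|\le|w'|/30+e_k/2+2\eta$, as required.

*Step 2: proof of T2.* Since $M$ has covering dimension $m$, it has a finite open cover of multiplicity at most $m+1$ by sets of diameter at most $\delta/2$. Assign to each set a point of $P$ within $4.5\delta$ of all its points. A partition of unity then gives a continuous map $g$ from $M$ into the union of the simplices used to define $S_0$, with $|g(x)-x|\le4.5\delta$.

Now take a partition of unity $(\varphi_i)$ so fine that $g$ varies by at most $\eta/2$ on each support. Choose $s_i^0\in S_0$ within $\eta$ of a value of $g$ on the support of $\varphi_i$. Let $s_i^k$ be its image in $S_k$, and put $g_k=\sum_i\varphi_is_i^k$.

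If two supports meet, then $|s_i^0-s_j^0|\le3\eta$. By (4), a distance $x\le\gamma$ becomes at most $2x+\eta$ in one round. Hence $|s_i^k-s_j^k|\le2^{k+2}\eta\le\zeta/10$ for all $k\le\ell$. So $g_k(M)$ lies within $\zeta/10$ of $S_k$.

Consecutive maps in the sequence $\mathrm{id}_M,g_0,\dots,g_\ell$ differ by at most $6\delta$, so the straight homotopies between them stay within $10\delta$ of $M$. Thus $\pi\circ g_\ell$ is homotopic to the identity. It has degree one modulo $2$ on each component, and is therefore onto. Now (1) gives T2. ∎

Property T1 says that $S$ is close to a Lipschitz graph of small constant slope. Averaging preserves the slope and makes the set flat at a smaller scale. The proof is in Appendix C.

**Lemma 13** (Smoothing). *There is an absolute constant $C$ such that the following holds for $r=(Cm)^{-Cm}$. From a family $S\subset U$ satisfying T1 and T2, one can compute points $y(s)$, $s\in S$, whose set $Y$ is flat at scale $\lambda$ and satisfies P1–P3. Each $y(s)$ is a convex combination of $2^{O(m^2\log m)}$ points of $S\cap B(s,2r)$.*

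The set $Y$ is within $3\delta+2r$ of $M$. So Theorem 6 applies and gives all the geometric assertions of Theorem 9.

#### 5.2.2 Complexity of the algorithm

Each family $S_k$ has
$$N\le n\,2^{O(m^2)}(m/\eta)^{O(m)}=2^{O(m^2\log m)}n$$
members. Take a point of $W$ as the origin. Polarization gives the Gram matrix of $W$ from the distances.

Every vector used by the algorithm is a linear combination of earlier ones. We store its coefficients with respect to $W$, and we maintain the Gram matrix of the vectors currently in use. There are at most $2^{O(m^2\log m)}n$ of these. Forming a combination of $j$ stored vectors thus costs $j\,2^{O(m^2\log m)}n$.

An update in Lemma 11 combines $O(m)$ vectors, after which the $O(N)$ constraints involving $s$ or $t$ are retested. There are at most $\ell N/\eta^2$ updates in all. Step 3 of the algorithm makes $2^{O(m^2\log m)}$ scans of $S_\ell$ for each point, and diagonalizes one matrix of size $2^{O(m)}$. Steps 4 and 5 take expected time $O(N^2)$. The total is $2^{O(m^2\log m)}n^2$, which completes the proof of Theorem 9. ∎

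### 5.3 Regarding the assumptions

The algorithm needs $m$ and $\delta$, but not the reach. Randomness affects only the running time. The noise in the positions of the points is arbitrary, subject to the Hausdorff bound. The distances between these noisy points are assumed exact; we do not treat the perturbed distance matrices discussed in the conclusion of [BDGO17].

## 6 Conclusion: how sparse can the sample be?

**What the sample determines.** The condition of Theorem 9 is optimal up to the value of its constant. If running time is disregarded, that value can be located closely. The proof is in Appendix D.

**Theorem 14.** *Let $M$ and $M'$ have reach at least $1$, and let $W\subset M\cap M'$ be an $\varepsilon$-sample of both.*

1. *If $\varepsilon<1$, then $M$ and $M'$ are homotopy equivalent. In particular, they are homeomorphic when $m\le2$.*
2. *If $\varepsilon<\sqrt{2-\sqrt2}=0.765\ldots$, then $\pi:M'\to M$ is a diffeomorphism, and $M$ and $M'$ are ambient isotopic.*
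3. *For every $m\ge1$ and $\varepsilon>1$, there is such a pair of $m$-manifolds with different numbers of components.*

The constant $2-\sqrt2$ was found by Chazal, Lieutier and Rossignac [CLR07] for hypersurfaces that are close in Hausdorff distance. Part 2 extends their criterion to any codimension and converts it into a sampling condition. For samples measured by local feature size, which is a weaker hypothesis, Bjerkevik [Bje22] has counterexamples at $0.72$.

**Why new points are added.** Theorem 8 cannot be made dimension-free.

**Proposition 15.** *A faithful reconstruction of the unit sphere $\mathbb S^m$ that lies within distance $1/2$ of it has at least $(\sqrt m/9)^m$ simplices of dimension $m$.*

*Proof.* Edges have length at most $3$, so each $m$-simplex has volume at most $3^m/m!$. The projection $\pi$ multiplies volumes by at most $2^m$. Finally, $\operatorname{vol}\mathbb S^m\ge(2/\sqrt m)^m$ and $m!\ge(m/e)^m$. ∎

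The sphere has an $\varepsilon$-sample $W$ with at most $(3/\varepsilon)^{m+1}$ points. If no witness is at the same weighted distance from two landmarks, a witness complex on $W$ has at most $\#W$ simplices of dimension $m$. So it can be such a reconstruction only if $\varepsilon=O(1/\sqrt m)$. The same example shows that a factor $2^{\Omega(m\log m)}$ in the running time of Theorem 9 is unavoidable.

**Open questions.** We do not know whether $\varepsilon<1$ determines the homeomorphism type for $m\ge3$, or how close to the threshold an efficient algorithm can get. We also do not know whether some complex other than a witness complex can achieve an absolute constant with all its vertices in the sample.

## A Proof of Lemma 7

Take $\lambda=1$, fix $y\in Y$, and put $E=E_y$ and $b=\kappa^2/50$. Note that $12\theta<b$. Points of $E\cap B(y,50)$ are within $\theta$ of $Y$, so protection and (2) apply to them. A bar denotes orthogonal projection onto $E$.

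**Lemma 16.** *For $x\in E\cap B(y,40)$, the set $L_b(x)$ is contained in a set $\tau$ of $m+1$ landmarks with the following properties.*

1. *$\max_{p,q\in\tau}\langle p-q,v\rangle\ge\kappa/7$ for every unit vector $v$ parallel to $E$.*
2. *For every nonempty $\sigma\subset\tau$, there is $c\in E\cap B(x,3)$ with $L_0(c)=L_{12\theta}(c)=\sigma$.*

*Proof.* Start with $\tau=L_b(x)$, which has at most $m+1$ elements. We move $x$ and enlarge $\tau$, maintaining
$$\tau\subset L_b(x),\qquad\min_{p\in\tau}\operatorname{pow}_p(x)=\operatorname{pow}(x).\tag{5}$$

Let $v$ be a unit vector parallel to $E$, and suppose that $\mu=\max_{p,q\in\tau}\langle p-q,v\rangle<\kappa/7$. Move $x$ in direction $v$ until a landmark outside $\tau$ belongs to $L_0(x)$. During a walk of length at most $3$, the differences of powers within $\tau$ change by at most $6\mu$. So $\tau\subset L_{b+6\mu}(x)\subset L_\kappa(x)$ until the walk stops. By (2), $x$ stays within $1.4$ of each point of $\tau$. The walk therefore stops after length at most $2.8$, and it ends within $2.8$ of the original point $x$.

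If $\#\tau\le m$, we can choose $v$ with $\mu=0$. Adding the new landmark to $\tau$ then preserves (5). Repeat until $\#\tau=m+1$. A further walk would put $m+2$ landmarks in $L_\kappa(x)$, contradicting protection. This proves part 1. Protection also gives $L_\kappa(x)=\tau$ at the final point $x$.

By part 1, the points of $\bar\tau$ are affinely independent. So there is $u$ parallel to $E$ such that $\operatorname{pow}_p(x+u)$ takes one value for $p\in\sigma$ and that value plus $b$ for $p\in\tau\setminus\sigma$. Moving by $u$ changes $\operatorname{pow}_p-\operatorname{pow}_q$ by $-2\langle p-q,u\rangle$. Hence $|\langle p-q,u\rangle|\le b$ for $p,q\in\tau$, and part 1 gives $|u|\le7b/\kappa$.

Put $c=x+u$. By (2),
$$L_b(c)\subset L_{b+42b/\kappa}(x)\subset L_\kappa(x)=\tau .$$
This proves part 2. ∎

**Step 1: near-minimizers span simplices.** Let $\sigma$ and $c$ be as in Lemma 16, and take $w\in Y$ within $\theta$ of $c$. By (2),
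$$\sigma\subset L_{6\theta}(w)\subset L_{12\theta}(c)=\sigma .$$
So $\sigma=L_{6\theta}(w)$, and $w$ witnesses $\sigma$. This applies to every face of $\tau$. Hence every nonempty subset of $L_b(x)$, for $x\in E\cap B(y,40)$, is a simplex of $K$ of the form $L_{6\theta}(w)$. In particular $L_{6\theta}(y)\subset L_{12\theta}(\bar y)$ is a simplex.

**Step 2: simplices have centres in $E$.** Let $w\in Y$. There is a landmark at distance less than $1$ from $w$. Considering a point of $E_w$ at distance $3$ from $w$ gives a second landmark within $4.01$ of $w$. So if $w$ witnesses an edge, both endpoints are within $4.1$ of $w$, and one is within $1.1$. Edges of $K$ therefore have length at most $5.2$. It follows that every witness of a face of a simplex $\sigma\in K$ is within $7$ of every vertex of $\sigma$.

Suppose that $\sigma\in K$ has a vertex in $B(y,20)$. These witnesses then lie in $B(y,27)$ and within $\theta$ of $E$, and so does their convex hull. Lemma 2 and (2) give $\sigma\subset L_{6\theta}(x)$ for some $x\in E\cap B(y,28)$. By Lemma 16, $\sigma=L_0(c)$ for some $c\in E$, and $c\in B(y,22)$ by (2).

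Together with Step 1, this proves part 1 of Lemma 7. It also shows that simplices have diameter at most $2.8$. Every landmark is a vertex, because it witnesses itself.

**Step 3: the local graph.** Let $\mathcal D$ be the complex of nonempty subsets of the sets $L_0(x)$, for $x\in E\cap B(y,22)$. By Steps 1 and 2, $\mathcal D\subset K$, and $\mathcal D$ contains every simplex of $K$ with a vertex in $B(y,20)$.

On $E$ we have $\operatorname{pow}_p(x)=|x-\bar p|^2-\omega(p)+|p-\bar p|^2$. These functions define a power diagram in $E$. Its dual cells $\operatorname{conv}\overline{L_0(x)}$ meet face to face [Aur87]. Those coming from $\mathcal D$ are simplices by Lemma 16, and distinct vertices of $\mathcal D$ have distinct projections. So $\mathcal D$ projects isomorphically onto a geometric simplicial complex in $E$.

This complex covers $E\cap B(y,16)$. Indeed, for $a$ in that ball, the function $\operatorname{pow}(x)-|x-a|^2$ is concave on $E$. It is at least $-1/5$ at $x=a$, and less than $-2$ when $|x-a|=2$. So it has a maximizer $x$ with $|x-a|<2$, and the optimality condition there says that $a\in\operatorname{conv}\overline{L_0(x)}$.

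Thus $|\mathcal D|$ is the graph of a piecewise affine map bounded by $\theta$. Each simplex of $\mathcal D$ is a face of some $\tau$ as in Lemma 16, and the vertices of $\tau$ are within $\theta$ of $E$. By part 1 of that lemma, the affine map over $\bar\tau$ has slope at most $2\theta/(\kappa/7)\le1/100$. Every simplex of $K$ meeting $B(y,15)$ belongs to $\mathcal D$, so part 3 follows.

Finally, two simplices of $K$ that meet both belong to $\mathcal D$ when $y$ is a vertex of one of them. Hence $K$ is embedded. ∎

## B Proof of Lemma 10

Let $T=T_p$ and $Q=\{q-p:q\in P,\ |q-p|\le2.1\gamma\}$. Lemma 1 gives two facts.

- Every $u\in Q$ is within $2\delta+(2.1\gamma+2\delta)^2/2\le5\delta$ of $T$.
- For every unit vector $v\in T$, the vector $2\gamma v$ is within $2\delta+4\delta+\delta=7\delta$ of $Q$.

Build a subspace $V$ greedily: while some $u\in Q$ is farther than $10\delta$ from the current span, add it. The $k$ chosen vectors span a parallelepiped of volume greater than $(10\delta)^k$.

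Apply the linear map that multiplies $T$ by $\gamma$ and fixes $T^\perp$. It multiplies this volume by at least $\gamma^m$, and it leaves each vector with norm at most $\sqrt{50}\,\delta$. Hence $2^{k/2}\le\gamma^{-m}$, so $\dim V\le20m$.

By the second fact, the projection of $T$ into $V$ has dimension $m$. By the first, every point of $Q$ is within $\sqrt{10^2+5^2}\,\delta<12\delta$ of that projection.

Rounding orthonormal frames of $V$ to a grid of mesh $\gamma/(100m)$ gives $2^{O(m^2\log m)}$ subspaces of dimension $m$ that approximate every such subspace of $V$ to within $\gamma/4$. One of them is within $13\delta$ of all points of $Q$. Find such a subspace by enumeration and call it $J_p$. By the second fact, every unit vector of $T$ is within $20\delta/(2\gamma)=10\gamma$ of $J_p$. ∎

## C Proof of Lemma 13

We write $X\lesssim X'$ for $X\le2^{O(m\log m)}X'$, with a factor independent of $r$. We assume that $r$ is small compared with the inverses of the finitely many such factors below and with $\theta$. This fixes $C$ at the end. Recall that $\zeta=r^2$ and $\lambda=r^{3/2}$.

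### C.1 The construction

For $s\in S$, let $A(s)$ be the average of the projections $J_p$ with weights $\max(0,20\delta-|s-p|)$. These weights sum to at least $13\delta$, and $2^{O(m)}$ of them are nonzero. So $\|A(s)-A(t)\|\lesssim|s-t|$. As in (3), $\|A(s)-T_s\|\le11\gamma$.

Let $H(s)$ be the span of the top $m$ eigenvectors of $A(s)$. All eigenvalues of $A(s)$ are within $11\gamma$ of $0$ or $1$. With the $\sin\Theta$ theorem [DK70], this gives
$$\|H(s)-T_s\|\le22\gamma,\qquad\|H(s)-H(t)\|\le2\|A(s)-A(t)\|\lesssim|s-t|.\tag{6}$$

For $v\in H(s)$, let $t(s,v)$ be a point $t\in S\cap B(s,\gamma/2)$ minimizing $|H(s)(t-s)-v|$, with ties broken by index. Put $\psi(v)=\max(0,1-|v|^2/r^2)^3$. Define $y(s)$ as the average of the points $t(s,v)$ with weights $\psi(v)$, where $v$ ranges over a cubic lattice of mesh $\zeta$ in $H(s)$. There are at most $(3/r)^m$ nonzero terms.

### C.2 The set $S$ in a chart

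By T1 and (1), for $s,t\in S$ with $|s-t|\le\gamma$,
$$|(s-t)-(\pi s-\pi t)|\le|s-t|/25+\zeta.\tag{7}$$

Fix $s_0\in S$, and put $H=H(s_0)$ and $S'=S\cap B(s_0,\gamma/2)$. For $s\in S'$ we have $\|H-T_s\|\le23\gamma$. So T1 gives $|(I-H)(s-t)|\le0.057|s-t|+\zeta$, and hence
$$|(I-H)(s-t)|\le|H(s-t)|/16+2\zeta\qquad(s,t\in S').\tag{8}$$

We claim that
$$|H(t(s_0,u)-s_0)-u|\le4\zeta\qquad(u\in H,\ |u|\le\gamma/10).\tag{9}$$
Put $t=t(s_0,u)$ and $v=u-H(t-s_0)$. By minimality $|v|\le|u|$, so (8) gives $|t-s_0|\le\gamma/4$. By part 3 of Lemma 1 and T2, there is $t'\in S$ with
$$|\pi t'-\pi t-v|\le23\gamma|v|+|v|^2/2+\zeta\le0.024|v|+\zeta.$$
Then $|t'-t|\le\gamma/8$, so $t'\in S'$. Now (7) gives $|t'-t-v|\le|v|/4+3\zeta$. Minimality of $t$ yields $|v|\le|v|/4+3\zeta$, which is (9).

By (8) and (9), $|t(s_0,v)-s_0|\le2r$ whenever $|v|\le r$. Since $s_0$ is arbitrary, every $y(s)$ is a convex combination of points of $S\cap B(s,2r)$.

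For $|u|\le\gamma/10$, put $f(u)=(I-H)(t(s_0,u)-s_0)$ and $\Gamma(u)=s_0+u+f(u)$. By (8) and (9),
$$|f(u)-f(u')|\le|u-u'|/16+3\zeta.\tag{10}$$
Also, every $t\in S'$ with $|H(t-s_0)|\le\gamma/10$ is within $3\zeta$ of $\Gamma(H(t-s_0))$.

For $|u|\le10r$, let $\tilde f$ be the convolution of $f$ with the probability density proportional to $\psi$ on $H$, and put $\tilde\Gamma(u)=s_0+u+\tilde f(u)$. The function $\tilde f$ also satisfies (10). Since $f$ oscillates by at most $r$ on balls of radius $r$, differentiating the kernel gives
$$\|D^2\tilde f\|\lesssim1/r.\tag{11}$$

### C.3 The set $Y$ in a chart

For $s\in S\cap B(s_0,6r)$, put $u_s=H(s-s_0)$. We show that
$$|y(s)-\tilde\Gamma(u_s)|\lesssim r^2.\tag{12}$$

By (6), there is a linear isometry $O:H\to H(s)$ with $\|O-\mathrm{id}\|\lesssim r$. Let $v\in H$ with $|v|\le r$, and put $t=t(s,Ov)$. By (9) applied at $s$, together with (6) and $|t-s|\le2r$, we have $|H(t-s)-v|\lesssim r^2$. Hence $|t-\Gamma(u_s+v)|\lesssim r^2$.

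So, up to an error $\lesssim r^2$, the point $y(s)$ is the $\psi$-weighted average of $\Gamma(u_s+v)$ over a cubic lattice of mesh $\zeta$ in $H$. On a lattice cube, $\Gamma$ varies by $\lesssim\zeta$ and $\psi$ varies by $\lesssim\zeta/r=r$. Moreover $\Gamma(u_s+v)-\Gamma(u_s)=O(r)$. Replacing the sum by the integral therefore costs $\lesssim r^2$. The integral equals $\tilde\Gamma(u_s)$ because $\psi$ is even. This proves (12).

**Flatness.** Put $y_0=y(s_0)$, and let $E_{y_0}$ be the tangent flat of $\tilde\Gamma$ at $0$. If $y(s)\in B(y_0,50\lambda)$, then $|s-s_0|\le6r$, and $|u_s|\le51\lambda$ by (12). By (11) and (12), the distance from $y(s)$ to $E_{y_0}$ is
$$\lesssim r^2+\lambda^2/r=2\sqrt r\,\lambda .$$

Conversely, a point of $E_{y_0}\cap B(y_0,50\lambda)$ has the form $\tilde\Gamma(0)+D\tilde\Gamma(0)u$ with $|u|\le51\lambda$. By (8) and (9), there is $s\in S\cap B(s_0,6r)$ with $|u_s-u|\le4\zeta$. By (10)–(12), the distance from $y(s)$ to that point is $\lesssim\sqrt r\,\lambda$.

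Since $\theta=2^{-O(m\log m)}$, both distances are at most $\theta\lambda$ when $C$ is large enough.

**Property P1.** Applying (10) to $\tilde f$ at distance $\lambda$ and using (11) shows that $\|D\tilde f(0)\|$ exceeds $1/16$ by $\lesssim\sqrt r$. So $\|D\tilde f(0)\|\le1/15$. Also $\|H-T_{y_0}\|\le23\gamma$, and $1/15+23\gamma<1/10$.

**Property P2.** Let $y=y(s)$ satisfy $|\pi y-\pi y_0|\le\lambda$. Then $|\pi s-\pi s_0|\le5r$. So $|s-s_0|\le5r+6\delta\le\gamma$, and (7) improves this to $|s-s_0|\le6r$. By (10) and (12),
$$|(I-H)(y-y_0)|\le|y-y_0|/16+\lambda/2.$$
By (1), $|H(y-y_0)|\le\lambda+25\gamma|y-y_0|$. Adding the two bounds gives $|y-y_0|\le2\lambda$.

Property P3 follows from T2. ∎

## D Proof of Theorem 14

We first show that $d_H(M,M')\le\varepsilon^2$ when $\varepsilon<1$. Let $x\in M$ maximize the distance $h$ to $M'$, and suppose that $h>0$. We have $h\le\varepsilon$. Let $y$ be the point of $M'$ nearest to $x$, and put $\xi=(x-y)/h$. This vector is normal to $M'$ at $y$ and, by maximality, normal to $M$ at $x$.

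Take $w\in W$ with $\rho=|w-x|\le\varepsilon$. Lemma 1 for $M$ gives $\langle w-x,\xi\rangle\ge-\rho^2/2$. Lemma 1 for $M'$ then gives
$$1\le|w-y-\xi|^2=|w-x-(1-h)\xi|^2\le(2-h)\rho^2+(1-h)^2.$$
Hence $h\le\rho^2\le\varepsilon^2$. The same argument applies with $M$ and $M'$ exchanged.

*Part 1.* Let $\pi'$ be the projection onto $M'$. For $x\in M$, the segment from $x$ to $\pi'x$ stays at distance less than $1$ from $M$. Projecting it gives a homotopy from $\mathrm{id}_M$ to $\pi\circ\pi'$. The other composition is handled in the same way.

*Part 2.* Now $h=d_H(M,M')<2-\sqrt2$. Suppose that a unit vector $v$, tangent to $M'$ at $y$, is normal to $M$ at $x=\pi y$. Choose its sign so that $\langle v,y-x\rangle\ge0$. Then $z=y+sv$ satisfies $|z-x|=1$ for some $s\in(0,1]$. By Lemma 1, $d(z,M)=1$, so $d(z,M')\ge1-h>\sqrt2-1$.

Follow the geodesic of $M'$ from $y$ in direction $v$ for time $t=\arctan s$. At time $t'$ its velocity makes an angle of at most $t'$ with $v$. So its displacement has component in $[\sin t,t]$ along $v$, and component at most $1-\cos t$ orthogonal to $v$. Since $t\le\tan t=s$,
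$$d(z,M')\le\sqrt{(\tan t-\sin t)^2+(1-\cos t)^2}=\frac1{\cos t}-1\le\sqrt2-1,$$
a contradiction.

Thus $\pi:M'\to M$ is an immersion. By part 1 it is a homotopy equivalence, so the dimensions agree and it is a covering with one sheet. Hence $M'$ is a section of the normal disc bundle of $M$, which gives the ambient isotopy.

*Part 3.* Let $V_j$ be the vertex set of a regular $j$-gon of side $2$, and let $C_j$ be its circumcircle. In $\mathbb R^4$ take
$$M=C_j\times V_{j+1},\qquad M'=V_j\times C_{j+1},\qquad W=V_j\times V_{j+1}.$$
The reach of a product is the smaller of the two reaches, so both curves have reach $1$. They have $j+1$ and $j$ components. The set $W$ is an $\varepsilon$-sample of both for $\varepsilon=1/\cos(\pi/2j)$, which tends to $1$ as $j\to\infty$. For $m\ge2$, multiply both curves by the unit sphere $\mathbb S^{m-1}$, and multiply $W$ by a sufficiently fine sample of that sphere. ∎
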